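\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S}
\newcommand{\sE}{\mathscr E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fz}{\mathfrak z}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\scal}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
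\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title[Convergence of $p$-elastic flows]{Convergence of $p$-elastic flows in analytic manifolds\\ for all exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the $L^2$-gradient flow of the $p$-elastic energy of closed curves in a complete analytic Riemannian manifold. For every $p\in(1,\infty)$ we prove that a weak solution converges to a critical point as $t\to\infty$, unless it escapes to infinity modulo isometries. Nothing is assumed on the curvature of the flow or of its limit. In compact and in homogeneous manifolds, weak solutions exist for all initial curves and they all converge. In $\R^n$ this settles a problem left open by Blatt, Hopper and Vorderobermeier.

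The energy is in general not analytic at curves whose curvature has zeros. We prove that it nevertheless satisfies a Kurdyka--\L ojasiewicz inequality at every critical point. The main tool is an o-minimality theorem for Dulac functions with logarithmic terms.
\end{abstract}

\maketitle

\noindent{\small\textbf{MSC Codes (2020):} 53E40, 35B40, 03C64.}

\section{Introduction}

Let $(M^m,g)$ be a complete Riemannian manifold with $m\ge2$. Fix $p\in(1,\infty)$ and put $q=p/(p-1)$. The $p$-elastic energy of a regular curve $\ga:\Sph^1\to M$ of class $W^{2,p}$ is
\[
\sE(\ga)=\int_{\Sph^1}1+\frac1p|k|^p\,ds .
\]
Here $\tau$ is the unit tangent, $D$ is the covariant derivative with respect to arclength, and $k=D\tau$. We write $\na$ for the normal part of $D$, $R$ for the Riemann tensor, and $w=|k|^{p-2}k$. The $L^2$-gradient flow of $\sE$, called the $p$-elastic flow, is
\begin{equation}\label{eq:flow}
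\pa_t^\perp\ga=-\Big(\na^2w+\frac1q|k|^pk-k+R(w,\tau)\tau\Big).
\end{equation}
We ask whether its solutions have a limit as $t\to\infty$.

For $p=2$ in $\R^n$, solutions exist for all times and converge along a sequence of times, up to translations \cite{DKS}. Pozzetta \cite{Po} showed that such sub-convergence can be improved to convergence, using the method of Simon \cite{Si} in the form developed in \cite{CFS,DPS}; see also \cite{MP}. His theorem concerns an analytic manifold, an exponent $p\ge2$, and a smooth solution which, up to isometries, sub-converges smoothly to a smooth critical point. If $p>2$, the curvature of this critical point must vanish nowhere. The range $p<2$ is left open there.

These restrictions exclude basic examples. For $p\ne2$ the equation is degenerate or singular at the zeros of $k$. Closed geodesics and the planar figure-eight are critical points with such zeros, and the figure-eight is in general not smooth \cite{MY}. For $p>2$ a critical curve may even contain geodesic segments, known as flat cores \cite{Wa,MY,GM}. One is therefore led to weak solutions. For $p\ge2$ in $\R^n$, Blatt, Hopper and Vorderobermeier \cite{BHV1,BHV2} constructed global weak solutions and proved that they sub-converge. They point out in \cite{BHV2} that full convergence is open. A related weak theory for planar curves is due to Okabe and Wheeler \cite{OW}.

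\subsection*{Main results and comments}

To define function spaces we embed $M$ isometrically in a Euclidean space. The following is the notion of solution used in \cite{BHV2}.

\begin{defn}
A \emph{weak solution} of \eqref{eq:flow} is a family of regular closed curves in $M$ with
$\ga\in H^1_{\rm loc}([0,\infty);L^2)\cap L^\infty_{\rm loc}([0,\infty);W^{2,p})$, such that for almost every $t$
\[
\delta\sE(\ga(t))[\phi]=-\int\scal{\pa_t^\perp\ga,\phi}\,ds\qquad\text{for all $W^{2,p}$ vector fields $\phi$ along $\ga(t)$.}
\]
\end{defn}

By interpolation, $t\mapsto\ga(t)$ is continuous in $C^1$. Smooth solutions are weak solutions. No energy inequality is assumed.

\begin{thm}\label{thm:main}
Let $(M,g)$ be complete and analytic, let $p\in(1,\infty)$, and let $\ga$ be a weak solution of \eqref{eq:flow}. Suppose that there are times $t_j\to\infty$ and isometries $I_j$ of $M$ such that the curves $I_j\circ\ga(t_j)$ all meet a fixed compact set. Then
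\[
\int_0^\infty\|\pa_t^\perp\ga\|_{L^2(ds)}\,dt<\infty,
\]
and, up to reparametrization, $\ga(t)$ converges in $W^{2,p}$ to a critical point of $\sE$ as $t\to\infty$.
\end{thm}

\begin{cor}\label{cor:main}
Let $(M,g)$ be analytic and either compact or homogeneous, for instance $\R^n$, $\Sph^n$ or $\mathbb H^n$. Let $p\in(1,\infty)$. Every regular closed curve of class $W^{2,p}$ is the initial datum of a weak solution, and every weak solution converges as in Theorem \ref{thm:main}.
\end{cor}

\begin{remark}
Neither hypothesis of Theorem \ref{thm:main} can be dropped. The condition on $I_j\circ\ga(t_j)$ is clearly necessary for convergence, and it can fail \cite[Appendix C]{Po}. In Appendix \ref{app:example} we give, for each $p$, a non-converging flow in a compact manifold with a smooth metric.
\end{remark}

\begin{remark}
Under its stronger assumptions, \cite{Po} gives smooth convergence. This is impossible in our generality: for $p>2$ the figure-eight is a stationary solution which is not of class $C^3$. We obtain no explicit rate of convergence, and we do not discuss uniqueness of weak solutions.
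\end{remark}

\subsection*{Organization}
Section \ref{sec:tools} outlines the proof and states the o-minimal tools. Section \ref{sec:KL} contains the gradient inequality, and Section \ref{sec:conv} the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:main}. The tools are proved in Appendices \ref{app:omin} and \ref{app:passage}, and Appendix \ref{app:example} contains the example. Throughout, $c$ and $C$ are positive constants that may change from line to line.

\section{Outline of the proof and o-minimal methods}\label{sec:tools}

\subsection{The strategy}
Convergence will follow from an inequality
\[
\varphi'\big(|\sE(\ga)-\sE(\ga_*)|\big)\,\|\grad\sE(\ga)\|_{L^2}\ge1
\]
near any critical point $\ga_*$. Simon's argument is not available, because the energy need not be analytic and its second variation need not be Fredholm.

Instead we use a convexity estimate to compare $\sE$ with a function $F$ of finitely many variables, obtained by minimizing over chains of solutions of the Euler--Lagrange equation. If $F$ is definable in an o-minimal structure, Kurdyka's inequality \cite{Ku} applies to it. The Euler--Lagrange equation is not analytic at the zeros of $k$, but a blow-up turns it into an analytic vector field. Passing near a zero of $k$ then means passing near saddle points of this field. Such passages are described by Dulac functions, whose expansions may contain logarithms. So we need an o-minimal structure containing these functions.

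\subsection{Dulac functions}
A bounded, continuous, nonincreasing function $\delta$ on $(0,\infty)$ is \emph{admissible} if $\delta(r)\ge r^{-1/2}$ for large $r$ and $\int_1^\infty\delta(r)\,dr/r<\infty$. An \emph{admissible domain} is a set
\[
\Omega=\{re^{i\vartheta}:\ r>r_0,\ |\vartheta|<\pi/2-\delta(r)\}
\]
with $\delta$ admissible and $r_0$ large. The intersection of two admissible domains contains a third, and each one contains the $1$-neighborhood of another. In such a domain $\re\zeta\ge c|\zeta|^{1/2}$.

\begin{defn}
Let $\Omega$ be admissible and $U\subset\C^l$ open. A holomorphic function $\mathsf D(\zeta,z)$ on $\Omega\times U$, real for real arguments, is a \emph{Dulac function} if for every $K$
\[
\mathsf D(\zeta,z)=\sum_{\lambda\le K}P_\lambda(\zeta,z)e^{-\lambda\zeta}+O(e^{-K\re\zeta})
\]
in some admissible domain, locally uniformly in $z$. Here the exponents $\lambda$ are real, finitely many lie below any given bound, and each $P_\lambda$ is a polynomial in $\zeta$ with coefficients holomorphic in $U$.
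\end{defn}

By Cauchy's estimates, derivatives of Dulac functions are Dulac functions.

\begin{thm}\label{thm:omin}
There is an o-minimal structure on the real field in which the restriction of every Dulac function to every real set $[a,\infty)\times Q\subset\Omega\times U$, with $Q$ a compact box, is definable.
\end{thm}

From now on ``definable'' refers to this structure. Restricted analytic functions, the exponential and real powers are definable. On compact parts of analytic manifolds, definability is understood in finitely many analytic charts.

Theorem \ref{thm:omin} is proved in Appendix \ref{app:omin}. The quasianalyticity of Dulac functions is due to Ilyashenko \cite{Il}. Without logarithms, o-minimality was proved by Kaiser, Rolin and Speissegger \cite{KRS}. Fields of germs of one variable with logarithms are studied in \cite{GKS,KS}. Closely related finiteness questions for planar polycycles are addressed by Mourtada \cite{Mo} and in the recent preprint \cite{OAI} on Hilbert's sixteenth problem, which also rests on separating asymptotic expansions on complex domains. We do not use these two works, and we do not claim that Theorem \ref{thm:omin} is beyond the reach of their methods.

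We use Kurdyka's inequality in the following nonsmooth form.

\begin{prop}[\cite{BDLS}]\label{prop:BDLS}
Let $F$ be a continuous definable function on a closed ball with center $z_*$. There are $\rho>0$ and an increasing definable function $\psi\in C^0[0,\rho)\cap C^1(0,\rho)$ with $\psi(0)=0$ such that $\psi'(|F(z)-F(z_*)|)\,|\xi|\ge1$ whenever $0<|F(z)-F(z_*)|<\rho$ and $\xi$ is a Fr\'echet subgradient of $F$ at $z$.
\end{prop}

Since $\psi'$ is monotone near $0$, we may assume that $\psi$ is concave. The link with differential equations is the next statement, proved in Appendix \ref{app:passage}.

\begin{prop}\label{prop:passage}
Let $X$ be an analytic vector field and $\cZ$ an analytic submanifold of zeros of $X$. Assume that the eigenvalues of the linearization of $X$ at $a\in\cZ$ are real and independent of $a$, and that $0$ has algebraic multiplicity $\dim\cZ$. Then each compact subset of $\cZ$ has a neighborhood $U$ with the following property. There is a definable set of pairs of endpoints of trajectory segments of $X$ which contains the pair of endpoints of every segment lying in $U$.
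\end{prop}

\section{First variation, critical arcs and the gradient inequality}\label{sec:KL}

\subsection{First variation}
For a vector field $\phi$ of class $W^{2,p}$ along $\ga$,
\begin{equation}\label{eq:var}
\delta\sE(\ga)[\phi]=\int\scal{w,D^2\phi+R(\phi,\tau)\tau}+\Big(1-\big(2-\tfrac1p\big)|k|^p\Big)\scal{\tau,D\phi}\,ds .
\end{equation}
If this functional is represented by a field in $L^2(ds)$, we call that field $\grad\sE(\ga)$.

Consider curves that meet a fixed compact set and have energy at most $E_0$. They stay in a larger compact set. Their length is bounded below, because short closed curves have total curvature bounded below. Hence their constant speed parametrizations are bounded in $W^{2,p}$ and precompact in $C^1$. In the next lemma the constants depend only on these data.

\begin{lemma}\label{lem:reg}
\begin{enumerate}
\item If $|\delta\sE(\ga)[\phi]|\le\|\phi\|_\infty$ for all $\phi$, then $|w|+|\na w|\le C$. On any open arc on which $\delta\sE(\ga)$ vanishes, $\na^2w=(1-|w|^q/q)k-R(w,\tau)\tau$.
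\item If $\grad\sE(\ga)$ exists and has norm $\eta$, then it is a normal field and
\[
\|w\|_\infty\le C(1+\eta)^{\frac2{3q+2}},\qquad\|\na w\|_\infty\le C(1+\eta)^{\frac{2q+2}{3q+2}}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $\delta\sE(\ga)$ is a measure $f$. By \eqref{eq:var} the distribution $P=(1-(2-\frac1p)|k|^p)\tau-Dw$ satisfies $DP=R(w,\tau)\tau-f$. So $P$ has bounded variation in a parallel frame. Since $w$ and $|k|^p=|w|^q$ are bounded in $L^1$, testing with a bump function shows that $P$ is bounded in terms of the mass of $f$. Hence $w$ is bounded in $W^{1,1}$, then in $L^\infty$, and then in $W^{1,\infty}$. From $\scal{Dw,\tau}=-|w|^q$ we get $P=(1-|w|^q/q)\tau-\na w$. Differentiating,
\[
f=\na^2w-(1-|w|^q/q)k+R(w,\tau)\tau .
\]
This proves (1) and the first claim of (2).

Put $G=1+\|\na^2w\|_2$. As $w$ is bounded in $L^q$, the Gagliardo--Nirenberg inequalities give the bounds in (2) with $G$ in place of $1+\eta$. Moreover $\int|k|^{2p+2}\le C\|w\|_\infty^{3q-2}$. Therefore $G\le C(1+\eta)+CG^{(3q-2)/(3q+2)}$, and so $G\le C(1+\eta)$.
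\end{proof}

\subsection{A convexity estimate}
Let $\ga_*$ be a regular closed curve of class $W^{2,p}$. As in \cite{BHV1}, we describe nearby curves as graphs. Choose a smooth field of hyperplanes $N_x$ almost orthogonal to $\ga_*$, and then a smooth curve $c_*$ very close to $\ga_*$ in $C^1$, along which we regard $N$ as a vector bundle. Put $\Theta(x,u)=\exp_{c_*(x)}u$ for $u\in N_x$. Every curve that is $C^1$-close to $\ga_*$ is a reparametrization of a unique graph $\ga_u(x)=\Theta(x,u(x))$, where $u$ is a section of $N$ close to the section $u_*$ representing $\ga_*$. We write $E(u)=\sE(\ga_u)$, and $u'$ for the derivative with respect to a fixed metric connection. For a small $\delta>0$ and any $E_0$ let
\[
\cU=\{u\in W^{2,p}:\ \|u-u_*\|_{C^1}\le\delta,\ E(u)\le E_0\}.
\]
In these coordinates
\[
E(u)=\int\ell(x,u,u')+\frac1p|K|^p\,dx,\qquad K=A(x,u,u')u''+b(x,u,u').
\]
The functions $\ell,A,b$ are smooth, $A$ is invertible, $\ell$ is uniformly convex in $u'$, and $|K|$ is comparable to $|k|$. Thus $\cU$ is bounded in $W^{2,p}$ and compact in $C^1$, and $E$ is lower semicontinuous on it. Interpolation and the uniform convexity of $L^p$ give two further facts.
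\begin{itemize}
\item[(U1)] On $\cU$ we have $\|u_1-u_0\|_{C^1}\le C\|u_1-u_0\|_2^{\kappa}$ for some $\kappa>0$.
\item[(U2)] If $u_j\to u$ in $C^1$ within $\cU$ and $E(u_j)\to E(u)$, then $u_j\to u$ in $W^{2,p}$.
\end{itemize}

\begin{lemma}\label{lem:convex}
Let $u_0,u_1\in\cU$ and $\phi=u_1-u_0$. If $\grad\sE(\ga_{u_0})$ exists and has norm $\eta$, then $|dE(u_0)\phi|\le C\eta\|\phi\|_2$ and
\[
E(u_1)\ge E(u_0)+dE(u_0)\phi+c\|\phi'\|_2^2-C(1+\eta^2)\|\phi\|_2^2 .
\]
\end{lemma}

\begin{proof}
The first inequality is clear. Let $K_0,K_1$ correspond to $u_0,u_1$, and put $H=K_1-K_0$ and $|\phi|_1=|\phi|+|\phi'|$. Then
\begin{equation}\label{eq:phi2}
|\phi''|\le C|H|+C(1+|K_0|)|\phi|_1 ,
\end{equation}
and $H$ differs from its linearization in $\phi$ by at most $C|\phi|_1(|\phi''|+(1+|K_0|)|\phi|_1)$. The function $|K|^p/p$ exceeds its tangent plane at $K_0$ by at least $cB$ at $K_1$, where $B=(|K_0|+|K_1|)^{p-2}|H|^2$. Hence
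\[
E(u_1)-E(u_0)-dE(u_0)\phi\ge\int cB+c|\phi'|^2-C|\phi|^2-CQ,
\]
where $Q=|K_0|^{p-1}|\phi|_1\big(|H|+(1+|K_0|)|\phi|_1\big)$. It remains to absorb $Q$.

Let $p\le2$. By H\"older's inequality, $\int B\ge c\|H\|_p^2$ and $\int Q\le C\|\phi\|_{C^1}(\|H\|_p+\|\phi\|_{C^1})$. By \eqref{eq:phi2} and interpolation, $\|\phi\|_{C^1}\le\ep\|H\|_p+C_\ep\|\phi\|_2$ for every $\ep>0$. The claim follows.

Let $p>2$, and put $a=|k|^p=|w|^q$, computed on $\ga_{u_0}$. Young's inequality gives $Q\le\ep(B+|\phi|_1^2)+C_\ep a|\phi|_1^2$. We integrate by parts and use \eqref{eq:phi2}:
\[
\int a|\phi'|^2\le\int|a'||\phi||\phi'|+Ca|\phi|\big(|H|+(1+|K_0|)|\phi|_1\big).
\]
Consequently, for every $\ep'>0$,
\[
\int a|\phi|_1^2\le\ep'\int\big(B+|\phi'|^2\big)+C_{\ep'}\big(1+\|k\|_\infty^{p+2}+\|a'\|_\infty^2\big)\|\phi\|_2^2 .
\]
By Lemma \ref{lem:reg}, $\|k\|_\infty^{p+2}=\|w\|_\infty^{3q-2}\le C(1+\eta)^2$. Also $|a'|\le C|w|^{q-1}|\na w|\le C(1+\eta)^{4q/(3q+2)}$, and this exponent is at most $1$ because $q<2$.
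\end{proof}

\subsection{Critical arcs}
From now on $M$ is analytic. Let $e=(\tau,e_1,\dots,e_{m-1})$ be an orthonormal frame along a curve, with $\na e_i=0$. In this frame the equation in Lemma \ref{lem:reg}(1) reads
\begin{equation}\label{eq:ode}
e'=X_0(e)+\sum_ik_iX_i(e),\qquad w'=v,\qquad v'=\Big(1-\frac{|w|^q}q\Big)k-\cR(e)w,\qquad k=|w|^{q-2}w .
\end{equation}
Here $w,v\in\R^{m-1}$. The $X_i$ are analytic vector fields on the orthonormal frame bundle: $X_0$ generates the geodesic flow and the others are rotations. The matrix $\cR(e)$ of $R(\cdot,\tau)\tau$ is analytic too. We call a solution of \eqref{eq:ode} a \emph{critical arc}. For $p>2$ it is not determined by its initial state $(e,w,v)$. The \emph{data} of an arc are its initial and final states, its length and its energy.

\begin{prop}\label{prop:arcs}
For each compact subanalytic set $\cK$ of states there is $s_1>0$ such that the data of the critical arcs starting in $\cK$, of length at most $s_1$, form a definable set.
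\end{prop}

\begin{proof}
Take a compact subanalytic neighborhood $\cK'$ of $\cK$. Choose $s_1\le1$ so that arcs of length at most $s_1$ starting in $\cK$ stay in $\cK'$, and those starting in $\cK'$ stay in some compact set. All arcs considered below lie in $\cK'$ and have length at most $s_1$.

Call a family of arcs \emph{covered} if its data lie in a definable set consisting of data of critical arcs. It suffices to show that the family of all our arcs is covered. Concatenating a bounded number of covered families gives a covered family. So does passing to limits, by the Arzel\`a--Ascoli theorem and because closures of definable sets are definable.

\emph{Step 1: blow-up.} We use a variant of McGehee's change of variables \cite{McG}. Where $r=|w|>0$, put
\[
\varrho^2=|v|^2+r^q+r^2,\qquad\omega=\frac wr,\qquad\nu=\frac v\varrho,\qquad\alpha=\frac{r^{q/2}}\varrho,\qquad\beta=\frac r\varrho .
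\]
Then $|\omega|=1$ and $|\nu|^2+\alpha^2+\beta^2=1$. Define a new time $\sigma$ by $ds=\beta\,d\sigma$, and set
\[
\mu=\scal{\nu,\omega},\qquad f=\alpha^2\Big(1-\frac{\alpha^2\varrho^2}q\Big)\omega-\beta^2\cR\omega,\qquad\lambda=\scal{\nu,f}+\mu\Big(\frac q2\alpha^2+\beta^2\Big).
\]
If $\mathsf E$ denotes the accumulated energy, \eqref{eq:ode} becomes
\begin{equation}\label{eq:blow}
\begin{gathered}
\dot\omega=\nu-\mu\omega,\qquad\dot\nu=f-\lambda\nu,\qquad\dot\alpha=\big(\tfrac q2\mu-\lambda\big)\alpha,\qquad\dot\beta=(\mu-\lambda)\beta,\qquad\dot\varrho=\lambda\varrho,\\
\dot e=\beta X_0+\alpha^2\varrho\sum_i\omega_iX_i,\qquad\dot s=\beta,\qquad\dot{\mathsf E}=\beta\big(1+\alpha^2\varrho^2/p\big).
\end{gathered}
\end{equation}
We let $\omega$ and $(\nu,\alpha,\beta)$ range over the full unit spheres, and $\varrho$ over $\R$. Then \eqref{eq:blow} is an analytic vector field, and our arcs lift to a compact set. The definable set $\{\alpha,\beta,\varrho>0,\ \alpha^2\varrho^2=(\beta\varrho)^q\}$ is invariant, and the trajectories in it are the lifts of critical arcs with $w\neq0$.

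Put $\alpha_*^2=q/(q+2)$. The field vanishes on
\[
\cZ_1=\{\alpha=\beta=0,\ \nu=\mu\omega\},\qquad\cZ_2=\{\varrho=\beta=0,\ \alpha=\alpha_*,\ \nu=\mu\omega\}.
\]
On $\cZ_1$ we have $\mu=\pm1$. The eigenvalues in the transverse variables $\alpha$, $\beta$ and $\nu-\mu\omega$ are $\frac q2\mu$, $\mu$ and $-\mu$. On $\cZ_2$ we have $\mu^2=2/(q+2)$. The eigenvalues in $\varrho$, $\beta$, $\alpha$ and $\nu-\mu\omega$ are
\[
\tfrac q2\mu,\qquad(1-\tfrac q2)\mu,\qquad-q\mu,\qquad-(1+\tfrac q2)\mu .
\]
So Proposition \ref{prop:passage} applies to each component of $\cZ_1$ and, if $q<2$, of $\cZ_2$.

\emph{Step 2: arcs with $w\ne0$.} We claim that such an arc splits into a bounded number of pieces, each of which has bounded $\sigma$-duration or lies in one of the neighborhoods given by Proposition \ref{prop:passage}. Both kinds of pieces are covered, the first because the flow is analytic.

Fix a small $\beta_0>0$. Since $|d\beta/ds|\le C$, the arc splits into a bounded number of pieces on which $\beta\ge\beta_0/2$ or $\beta\le\beta_0$. The former have bounded duration, as $\int\beta\,d\sigma\le1$. On the latter $r\le C\beta_0$, and $h=\scal{w,v}=r\varrho\mu$ satisfies
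\begin{equation}\label{eq:virial}
h'=|v|^2+r^q(1-r^q/q)-\scal{\cR w,w}\ge\varrho^2/2 .
\end{equation}
So $h$ changes sign at most once. By reversing the orientation, it suffices to treat a piece with $h\ge0$ that starts at $\sigma=0$.

By \eqref{eq:virial}, $\dot h\ge r\varrho/2\ge h/2$. The logarithmic derivative of $r\varrho$ is bounded, so $\mu\ge c$ for $\sigma\ge1$, with $c$ independent of $\beta_0$. For $\sigma\ge1$ the quantity $\Lambda=|w\wedge v|=r\varrho|\nu-\mu\omega|$ satisfies $|\dot\Lambda|\le C\beta r^2\le C\beta_0^2h$. Thus $(\Lambda/h)^{\textstyle\cdot}\le C\beta_0^2-\frac12\Lambda/h$, and
\[
|\nu-\mu\omega|\le\Lambda/h\le C(e^{-\sigma/2}+\beta_0^2).
\]
Finally,
\[
\dot\alpha/\alpha=\big(1+\tfrac q2\big)\mu\,(\alpha_*^2-\alpha^2)+O(\beta_0^2+\beta_0^q).
\]
Given $\ep>0$, take $\beta_0$ small. Then $\alpha$ crosses each of the intervals $[\ep,\alpha_*-\ep]$ and $[\alpha_*+\ep,1]$ at most once, and in bounded time. So, apart from a bounded number of pieces of bounded duration, either $\alpha\le\ep$ or $|\alpha-\alpha_*|\le\ep$, and $|\nu-\mu\omega|\le\ep$. In the first case the trajectory is close to $\cZ_1$. In the second, $\varrho=r^{q/2}/\alpha$ is small and it is close to $\cZ_2$. This second case requires $q<2$, because $\alpha=\beta r^{q/2-1}$. The claim follows.

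\emph{Step 3: general arcs.} Consider an interval on which $w\ne0$, with $w=0$ at both ends. At the ends $\beta\to0$. This is clear if $v\ne0$ there. If $v=0$, then $q<2$ by uniqueness for Lipschitz equations, and $\beta\le r^{1-q/2}$. On the other hand $\beta>\beta_0$ somewhere, since otherwise $r^2$ would be convex by \eqref{eq:virial}. So the interval has length at least $c\beta_0$.

Hence any arc is a bounded concatenation of limits of arcs as in Step 2 and of arcs with $w\equiv0$. The latter follow the analytic field $X_0$.
\end{proof}

\subsection{The Kurdyka--\L ojasiewicz inequality}

\begin{thm}\label{thm:KL}
Let $M$ be analytic, $p\in(1,\infty)$, and let $\ga_*$ be any critical point of $\sE$. There are $\rho>0$ and a concave increasing function $\varphi\in C^0[0,\rho)\cap C^1(0,\rho)$ with $\varphi(0)=0$ such that
\[
\varphi'\big(|\sE(\ga)-\sE(\ga_*)|\big)\,\|\grad\sE(\ga)\|_{L^2(ds)}\ge1
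\]
for all $\ga$ in a $C^1$-neighborhood of $\ga_*$ such that $0<|\sE(\ga)-\sE(\ga_*)|<\rho$ and $\grad\sE(\ga)$ exists.
\end{thm}

\begin{proof}
Use graph coordinates around $\ga_*$, with $E_0=E(u_*)+1$. Take equally spaced points $x_1,\dots,x_l\in\Sph^1$ with small spacing $h$. Put $\Pi u=(u(x_i))_i$ and $z_*=\Pi u_*$, and define
\[
F(z)=\min_{u\in\cU}\Big(E(u)+\frac12|\Pi u-z|^2\Big).
\]
This function is locally Lipschitz. If $u$ is a minimizer, $\Pi u-z$ is a Fr\'echet subgradient of $-F$ at $z$.

\emph{Step 1: comparison of $E$ and $F$.} Let $u_0\in\cU$ have a gradient of norm $\eta\le1$. We have $\|\phi\|_2^2\le Ch^2\|\phi'\|_2^2+Ch|\Pi\phi|^2$. So for small $h$, Lemma \ref{lem:convex} gives
\[
E(u_0+\phi)+\frac14|\Pi\phi|^2\ge E(u_0)-C\eta\|\phi\|_2+c\|\phi\|_{2}^2\qquad\text{whenever }u_0+\phi\in\cU .
\]
Apply this to a minimizer $u_0+\phi$ for $z=\Pi u_0$, which satisfies $E(u_0+\phi)+\frac12|\Pi\phi|^2\le E(u_0)$. We obtain
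\begin{equation}\label{eq:compare}
\|\phi\|_2+|\Pi\phi|\le C\eta,\qquad0\le E(u_0)-F(\Pi u_0)\le C\eta^2 .
\end{equation}
In particular $F(z_*)=E(u_*)$, and $u_*$ is the only minimizer for $z_*$.

\emph{Step 2: $F$ is definable near $z_*$.} As $z\to z_*$, minimizers $u$ tend to $u_*$ in $C^1$ and their energies tend to $E(u_*)$. So for $z$ near $z_*$ the constraints defining $\cU$ are inactive. Take any variation of $\ga_u$ and write it as a family of graphs. Minimality shows that $|\delta\sE(\ga_u)[\phi]|\le C|\Pi u-z|\,\|\phi\|_\infty\le\|\phi\|_\infty$, and that $\delta\sE(\ga_u)$ vanishes between the points $x_i$. By Lemma \ref{lem:reg}, $\ga_u$ consists of $l$ critical arcs of length at most $C_1h$ starting in a compact subanalytic set $\cK$. Neither $C_1$ nor $\cK$ depends on $h$, so we may assume $C_1h\le s_1$.

Call a \emph{chain} a cyclic sequence of $l$ critical arcs, of total energy at most $E_0$, with the following properties:
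\begin{itemize}
\item each arc starts in $\cK$ and has length at most $C_1h$;
\item the initial point and tangent of the $i$-th arc are given by a $1$-jet at $x_i$ within $\delta/2$ of that of $u_*$;
\item each arc ends at the initial point of the next one, with the same tangent.
\end{itemize}
The curvature of these arcs is bounded independently of $h$. Hence, for small $h$, every chain is the graph of an element of $\cU$. So $F(z)$ is the minimum of $E(u)+\frac12|\Pi u-z|^2$ over all chains. The discs $\Theta(x_i,\cdot)$ are analytic, and Proposition \ref{prop:arcs} shows that $F$ is definable near $z_*$.

\emph{Step 3.} Let $\psi$ be given by Proposition \ref{prop:BDLS} for $-F$. Let $u_0$ be close to $u_*$, with $\eta\le1$ and $d=|E(u_0)-E(u_*)|$ small. With $C$ as in \eqref{eq:compare}, either $d\le2C\eta^2$, or $d/2\le|F(\Pi u_0)-F(z_*)|\le2d$. In the second case $\psi'(d/2)\,C\eta\ge1$. Therefore $\varphi(d)=C'(\psi(d/2)+\sqrt d)$ has the required property for large $C'$. Since $\varphi'\ge1$, the inequality also holds when $\eta>1$.
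\end{proof}

\section{Convergence of the flow}\label{sec:conv}

For a weak solution we write $\eta(t)=\|\pa_t^\perp\ga\|_{L^2(ds)}$. For almost every $t$ this is the norm of $\grad\sE(\ga(t))$.

Suppose that on some time interval $\ga(t,y)=\ga_{u(t)}(\chi(t,y))$ with $u(t)\in\cU$. Since $u'$ is bounded, $\|u(t)-u(t')\|_2\le C\|\ga(t)-\ga(t')\|_2$, and so $u\in H^1_{\rm loc}(L^2)$. Differentiating in $t$, we see that $\pa_t\ga$ and $\pa_u\Theta\,\pa_tu$ differ by a tangential field. Hence, for almost every $t$,
\begin{equation}\label{eq:speed}
\|\pa_tu\|_2\le C\eta,\qquad dE(u)\,\pa_tu=-\eta^2 .
\end{equation}

\begin{lemma}\label{lem:energy}
Along any weak solution, $\sE(\ga(t))$ is locally absolutely continuous, with derivative $-\eta^2$.
\end{lemma}

\begin{proof}
We adapt the usual chain rule for semiconvex functionals. Near a given time the solution is a family of graphs $u(t)\in\cU$. Put $e(t)=E(u(t))$. Lemma \ref{lem:convex} gives, for almost every $t$ and all nearby $t'$,
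\begin{equation}\label{eq:chain}
e(t')\ge e(t)+dE(u(t))\big(u(t')-u(t)\big)-C(1+\eta(t)^2)\,|t'-t|\,\Big|\int_t^{t'}\eta^2\Big| .
\end{equation}
Take $t'=t\pm h$ and divide by $h$. As $h\to0$, the last two terms converge in $L^1$ to $\mp\eta^2$ and $0$. So $e'=-\eta^2$ in the sense of distributions, and $e$ agrees almost everywhere with an absolutely continuous function $\tilde e$.

By lower semicontinuity, $e\le\tilde e$ everywhere. For the converse, fix $t'$ and let $t\to t'$ in \eqref{eq:chain} along times with $e(t)=\tilde e(t)$ and $|t-t'|\eta(t)^2\to0$. Such times exist because $\eta^2$ is locally integrable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:energy} the energy decreases to a limit $E_\infty$, and $\int_0^\infty\eta^2<\infty$. The flows $\ga_j(t)=I_j\circ\ga(t_j+t)$ are weak solutions. Along a subsequence, and up to reparametrization, $\ga_j(0)$ converges in $C^1$ to a regular curve $\ga_*$ of class $W^{2,p}$. Use graph coordinates around $\ga_*$, with $E_0=\sE(\ga(0))+1$. As long as $\ga_j(t)$ is a graph $u_j(t)\in\cU$, (U1) and \eqref{eq:speed} give
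\begin{equation}\label{eq:trap}
\|u_j(t)-u_j(0)\|_{C^1}\le C\Big(\int_{t_j}^{t_j+t}\eta\Big)^\kappa .
\end{equation}

Since $\int_{t_j}^{t_j+1}\eta^2\to0$, for large $j$ this holds up to $t=1$. We can therefore choose $t_j'\in[0,1]$ such that $u_j(t_j')\to u_*$ in $C^1$ and the gradients at $u_j(t'_j)$ tend to $0$. Passing to the limit in Lemma \ref{lem:convex},
\[
E(u)\ge E_\infty-C\|u-u_*\|_2^2\qquad\text{for all }u\in\cU .
\]
By lower semicontinuity $E(u_*)\le E_\infty$. Hence $E(u_*)=E_\infty$ and $\ga_*$ is critical.

As long as $u_j(t)$ stays in the neighborhood given by Theorem \ref{thm:KL}, we have for large $j$
\[
-\frac d{dt}\varphi\big(\sE(\ga_j(t))-E_\infty\big)=\varphi'\,\eta^2\ge\eta .
\]
(If the energy reaches $E_\infty$, then $\eta=0$ from that time on.) So the integral in \eqref{eq:trap} is at most $\varphi(\sE(\ga(t_j))-E_\infty)$, which tends to $0$. For a large fixed $j$, the flow $u_j$ therefore never leaves the neighborhood, and $\int_0^\infty\eta<\infty$.

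By \eqref{eq:speed} and (U1), $u_j(t)$ converges in $C^1$ to some $u_\infty$ as $t\to\infty$. Repeating the argument given for $u_*$, along times at which $\eta\to0$, we find that $u_\infty$ is critical and $E(u_\infty)=E_\infty$. By (U2) the convergence holds in $W^{2,p}$. It remains to apply $I_j^{-1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The hypothesis of Theorem \ref{thm:main} holds automatically, so only existence needs a proof. We use minimizing movements, as in \cite{BHV1}. Work in graph coordinates in which the initial curve is $u_0$, with $\|u_0-u_*\|_{C^1}\le\delta/2$ and $E(u_0)<E_0$. The norm $\|\phi\|_u=\|(\pa_u\Theta\,\phi)^\perp\|_{L^2(ds)}$, computed along $\ga_u$, is equivalent to $\|\phi\|_2$. For $h>0$ let $u_{i+1}$ minimize
\[
E(u)+\frac1{2h}\|u-u_i\|_{u_i}^2\qquad\text{over }\cU .
\]
Then $E(u_i)$ decreases and $\sum_i\|u_{i+1}-u_i\|_2^2\le Ch$. By (U1), the constraints are inactive for $ih\le T$, where $T>0$ depends only on $\cU$.

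Comparison with arbitrary variations shows that the gradient $f_{i+1}$ at $u_{i+1}$ exists and has norm at most $C\|u_{i+1}-u_i\|_2/h$. It is normal, and it is determined by
\[
dE(u_{i+1})\phi=-\big\langle(u_{i+1}-u_i)/h,\phi\big\rangle_{u_i}.
\]
Along a sequence $h\to0$, the piecewise constant interpolants $u_h$ converge in $C^1$, uniformly on $[0,T]$, to some $u\in H^1(L^2)$. The difference quotients converge weakly to $\pa_tu$, so the gradients converge weakly in $L^2$ of space and time to $-\pa_t^\perp\ga_u$.

Lemma \ref{lem:convex}, applied to $u_h(t)$ and $u(t)$ and integrated in time, gives $\limsup\int E(u_h)\le\int E(u)$. By lower semicontinuity and (U2), a subsequence converges in $W^{2,p}$ for almost every $t$. We can thus pass to the limit in \eqref{eq:var}, and $\ga_u$ is a weak solution on $[0,T]$.

Modulo isometries and reparametrizations, the curves with energy at most $E(u_0)$ form a $C^1$-compact set. So finitely many systems of graph coordinates suffice, and the construction can be restarted indefinitely with the same $T$.
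\end{proof}

\appendix

\section{Proof of Theorem \ref{thm:omin}}\label{app:omin}

By a theorem of Lion, it is enough to show that systems of equations in Dulac functions have finitely many nondegenerate solutions. We regard a sequence of solutions as a single nonstandard point. We then move this point, without losing any equation that it satisfies, onto a curve. The formal part of the argument separates one scale at a time. Ilyashenko's Phragm\'en--Lindel\"of argument turns formal identities into actual ones.

\subsection{Fields of germs with complex extensions}

\begin{lemma}\label{lem:PL}
A bounded holomorphic function on an admissible domain, which is $O(e^{-Kr})$ on the real axis for every $K$, vanishes identically.
\end{lemma}

\begin{proof}
For a half-plane this is the classical Phragm\'en--Lindel\"of theorem. In general put $\phi(\zeta)=\zeta+8\int_0^\infty\frac{\zeta\,\delta(s)}{\zeta+s}\,ds$ for $\re\zeta>0$. Then $\phi(\zeta)/\zeta\to1$ and $|\phi(\zeta)|\ge|\zeta|$. Since $\re\frac\zeta{\zeta+s}$ is positive, and at least $\frac14$ for $s\le|\zeta|$, we have $\re\phi(\zeta)\ge2|\zeta|\delta(|\zeta|)$. So $\phi$ maps a half-plane into the domain, and we compose with $\phi$.
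\end{proof}

A \emph{good field} $(\cH,T)$ is a real closed field of germs at $+\infty$ of real analytic functions of $T$ which contains $\R(T)$, is closed under differentiation, and has the following property. Each $f\ne0$ in $\cH$ extends holomorphically to an admissible domain in which $\log|f|=O(\re T)$, and in which $f\to0$ if $f\to0$ along the real axis. The algebraic functions form a good field.

\begin{lemma}\label{lem:change}
Let $(\cH,T_0)$ be good and let $T\in\cH$ satisfy $T/T_0\to+\infty$. Taking $T$ as the variable, $(\cH,T)$ is good. Moreover:
\begin{enumerate}
\item each $S\in\cH$ with $S\to+\infty$ and $S=O(T)$ maps some admissible domain into any prescribed admissible domain;
\item for each $f\ne0$ in $\cH$ and $\eta>0$, we have $|\log|f||\le\eta\re T$ in some admissible domain.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with an observation. Let $\chi\in\cH$ tend to $0$, and suppose that $\chi\le0$ or $\int^\infty\chi\,dT_0/T_0<\infty$. Then, in an admissible domain,
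\begin{equation}\label{eq:chi}
\re\chi\le\delta_0(|T_0|)\qquad\text{with $\delta_0$ admissible.}
\end{equation}
Indeed, if $\chi\ne0$ then $T_0\chi'/\chi$ has a limit in $[-\infty,0]$. If the limit is negative, $T_0^c\chi\to0$ for some rational $c>0$, and this persists in an admissible domain. If it is zero, integration along circular arcs gives $\chi(re^{i\vartheta})/\chi(r)\to1$ uniformly. In both cases \eqref{eq:chi} follows.

The germ $\psi=d\log T_0/d\log T\in\cH$ has a limit $\psi_0\in[0,1]$. If $\psi_0=1$, then \eqref{eq:chi} applies to $\chi=\psi-1$, because $T_0/T$ is bounded. Fix an admissible domain for $T_0$, with function $\delta_1$, in which these estimates hold. We continue $T_0$ along each arc $T=re^{i\vartheta}$ by solving $d\log T_0/d\vartheta=i\psi(T_0)$. As long as $T_0$ stays in the domain, $|T_0|\ge cT_0(r)$ and
\[
|\arg T_0|\le\tfrac{1+\psi_0}2|\vartheta|\quad\text{if }\psi_0<1,\qquad|\arg T_0|\le|\vartheta|+2\delta_0(cT_0(r))\quad\text{if }\psi_0=1 .
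\]
In the second case $d\log T_0\sim d\log r$, so the function $r\mapsto(2\delta_0+2\delta_1)(cT_0(r))$ is admissible. In both cases, then, $T_0$ does not leave its domain while $T$ ranges over a suitable admissible domain. Hence all elements of $\cH$ extend in the variable $T$, with the right limits.

Now \eqref{eq:chi} is available in the variable $T$, and the same estimate for $d\log S/d\log T$ proves (1). Applying (1) to $S=\eta T-T_0$ gives $\re T_0\le\eta\re T$. This proves (2) and shows that $(\cH,T)$ is good.
\end{proof}

\begin{lemma}\label{lem:extend}
In the setting of Lemma \ref{lem:change}, let $\cH'$ consist of the real germs $f$ that extend holomorphically to an admissible domain and satisfy, for each $K$,
\[
f=\sum_{\lambda\le K}f_\lambda e^{-\lambda T}+O(e^{-K\re T})
\]
in some admissible domain. Here $f_\lambda\in\cH$, and finitely many exponents lie below any bound. Then $f$ is determined by its expansion, and $(\cH',T)$ is good.
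\end{lemma}

\begin{proof}
If the expansion is zero, then $f=0$ by Lemma \ref{lem:PL}. Otherwise, by Lemma \ref{lem:change}(2), $f=f_\lambda e^{-\lambda T}(1+O(e^{-c\re T}))$, where $\lambda$ is the first exponent with $f_\lambda\ne0$. This shows that $\cH'$ is a field with the required bounds and limits. Cauchy's estimates show that it is closed under differentiation.

The first exponent is a valuation with value group $\R$ and real closed residue field $\cH$. Hensel's lemma holds, because Newton's iterates converge in a fixed admissible domain, with error $O(e^{-cj\re T})$ after $j$ steps. Hence $\cH'$ is real closed.
\end{proof}

\subsection{Tame points}
Let ${}^*\R$ be a nonprincipal ultrapower of $\R$ over $\mathbb N$. We write $a\ll b$ if $a/b$ is infinitesimal. Constants $c,C,K$ are always real. A \emph{path} is an internal continuous path, that is, a sequence of continuous paths modulo the ultrafilter.

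Split the coordinates of $\R^n$ as $x=(\zeta,z,v)$, with $\zeta=(\zeta_1,\dots,\zeta_N)$, and fix a real point $z_0$. Let $\cA$ be the ring of germs, as $\zeta_i\to+\infty$ and $z\to z_0$, generated by the variables $v_j$, the analytic functions of $z$, and the Dulac functions $\mathsf D(\zeta_i,z)$. It is closed under differentiation. For each $f\in\cA$ there is $C$ such that every derivative of $f$ satisfies
\begin{equation}\label{eq:bound}
\pa^If=O\big((1+|x|)^Ce^{C\sum\re\zeta_i}\big)
\end{equation}
when the $\zeta_i$ lie in a suitable admissible domain and $z$ is near $z_0$.

By a \emph{point} we mean $x\in{}^*\R^n$ with all $\zeta_i$ positive infinite and $z-z_0$ infinitesimal. We put $Z(x)=\max(1,\zeta_1,\dots,\zeta_N)$, and we let $\fz(x)$ be the ideal of the $f\in\cA$ with $f(x)=0$.

Let $\Phi\subset\cA\setminus\fz(x^*)$ be a finite \emph{list} containing $1$, and put $\Phi^\pm=\{|f|^{\pm1}:f\in\Phi\}$. A point $x$ \emph{resembles} $x^*$ if every element of $\fz(x^*)$ vanishes at $x$, no element of $\Phi$ does, and each relation
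\begin{equation}\label{eq:rel}
1+|\log|f||\ll S\qquad(f\in\Phi,\ S\in\Phi^\pm)
\end{equation}
that holds at $x^*$ also holds at $x$.

\begin{defn}
The point $x^*$ is \emph{tame} if for every list $\Phi$ there are a good field $(\cH,T)$ and a germ of a real curve $\Gamma(T)$, with $f\circ\Gamma\in\cH$ for all $f\in\cA$, such that:
\begin{itemize}
\item[(T1)] a path of points resembling $x^*$ joins $x^*$ to $\Gamma(T^*)$, for some infinite $T^*$;
\item[(T2)] $T=o(S\circ\Gamma)$ for every $S\in\Phi^\pm$ with $S(x^*)\gg Z(x^*)$.
\end{itemize}
\end{defn}

An element of $\cH$ that is zero, or infinite, at $T^*$ is identically zero, or tends to infinity.

\begin{prop}\label{prop:tame}
\begin{enumerate}
\item Every point $x^*$ is tame.
\item Let $T\gg Z(x^*)+\log(2+|x^*|)$ be positive. There is a point $y$ with $|x^*-y|\le e^{-cT}$ such that $\log|f(y)|\ll T$ for all $f\in\cA\setminus\fz(y)$.
\end{enumerate}
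\end{prop}

Once (1) is known for some $N$, lists may also contain quotients $f_1/f_2$: we adjoin a variable $v$ with $f_2v-f_1=0$ at $x^*$.

We prove the proposition by induction on $N$. We may assume that there are no variables $v$. Indeed, replace each $v_j$ that is infinite at $x^*$ by $1/v_j$, and regard all of them as further variables $z$. Elements of $\cA$ become quotients with monomial denominators. For (1) we first adjoin the elements of $\Phi$ as variables, so that the list consists of coordinates; the definitions are symmetric in $f$ and $1/f$. For (2), inversion changes distances only by a factor $e^{o(T)}$.

Let $\ep>0$ be infinitesimal. A number is \emph{moderate} if it is $O(\ep^{-C})$ for some $C$, and \emph{flat} if it is $O(\ep^K)$ for all $K$. Suppose that $e^{Z(x^*)}$ is moderate, and let $\fp\subset\cA$ be the prime ideal of the functions that are flat at $x^*$. As in Wilkie's desingularization of ideals \cite{Wi}, choose $G=(G_1,\dots,G_r)$ in $\fp$ whose Jacobian matrix has an $r\times r$ minor $\Delta\notin\fp$, with $r$ maximal. Let
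\[
V=\{G=0,\ \Delta\ne0\}.
\]
The $(r+1)\times(r+1)$ Jacobian minors of $(G,f)$ that contain $\Delta$ define vector fields $f\mapsto X_jf$, which span the tangent spaces of $V$. By maximality,
\begin{equation}\label{eq:stable}
X_j\fp\subset\fp .
\end{equation}
Newton's method, moving only the $r$ coordinates that occur in $\Delta$, gives a point of $V$ at a flat distance from $x^*$. We call it the \emph{$\ep$-projection} of $x^*$. The functions flat at this point are again those of $\fp$.

\begin{lemma}\label{lem:step}
Let $\bar x$ be the $\ep$-projection of $x^*$. Assume one of the following.
\begin{itemize}
\item[(a)] $N\ge1$, $\ep=e^{-Z(x^*)}$, and Proposition \ref{prop:tame} holds for smaller $N$.
\item[(b)] $Z(x^*)\ll\log(1/\ep)$, and there is a tame point $\bar y$ with $|\bar x-\bar y|\le\ep^c$ such that $\log|f(\bar y)|\ll\log(1/\ep)$ for all $f\in\cA\setminus\fz(\bar y)$.
\end{itemize}
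Then $\fz(\bar x)=\fp$ and $\bar x$ is tame.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:tame}, given Lemma \ref{lem:step}]
If $N=0$, let $y_0=z_0$, with $G=z-z_0$. This point is tame, with a constant curve. If $N\ge1$, let $y_0$ be the $\ep_0$-projection of $x^*$, where $\ep_0=e^{-Z(x^*)}$. It is tame by case (a) of the lemma.

If $y_i\ne x^*$, put $\ep_{i+1}=|x^*-y_i|$ and let $y_{i+1}$ be the $\ep_{i+1}$-projection of $x^*$. The nonzero values of $\cA$ at $y_i$ lie between powers of $\ep_i$ in absolute value, while $\ep_{i+1}$ is flat with respect to $\ep_i$. (For $N=i=0$ these values are real.) So case (b) applies with $\bar y=y_i$, and $y_{i+1}$ is tame.

Let $r_i$ be the number of equations chosen for $y_i$. We claim that $r_{i+1}<r_i$. Let $\Bbbk$ be the fraction field of $\cA(y_i)$. Taylor expansion at $y_i$, in the $r_i$ coordinates in which $x^*$ may differ from $y_i$, is a homomorphism $\cA\to\Bbbk[[t_1,\dots,t_{r_i}]]$. By \eqref{eq:stable} the fields $X_j$ act on $\Bbbk$. Combining them with the $\pa/\pa t_j$, we see that each of the $n$ partial derivatives on $\cA$ corresponds to a derivation of $\Bbbk[[t]]$.

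We can substitute $t=x^*-y_i$ in any series, modulo $\ep_{i+1}$-flat numbers; the partial sums converge by countable saturation. The kernel $\fP$ of this substitution is prime, and it is not the maximal ideal because $t$ is not flat. The equations chosen for $y_{i+1}$ lie in $\fP$ and have a Jacobian minor outside $\fP$. So they are independent in the cotangent space of the regular local ring $\Bbbk[[t]]_\fP$. Hence $r_{i+1}\le\operatorname{height}\fP<r_i$.

Thus $y_i=x^*$ for some $i$, which proves (1). For (2), take the first $y_i$ with $|x^*-y_i|\le e^{-cT}$ for some $c$. Then $\log(1/\ep_i)\ll T$, as required.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:step}]
Fix a finite set $\Phi\subset\cA\setminus\fp$ containing $1$ and $\Delta$. We construct a path and a curve as in (T1) and (T2), on which all of $\fp$ vanishes. Since the path starts at $\bar x$, this also proves $\fz(\bar x)=\fp$. Call $f\in\Phi$ \emph{medium} if $\log|f(\bar x)|\ll\log(1/\ep)$.

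\emph{Step 0: the lower scales.} In case (a), let $T$ be the largest of the variables $\zeta_i$ at $\bar x$. Each other $\zeta_i$ comparable to $T$ can be written as $\lambda_iT+\xi_i$, with $\lambda_i>0$ real and $\xi_i\ll T$ at $\bar x$. Use $\xi_i$ as a coordinate in place of $\zeta_i$. Regard it as a variable of type $z$ if it is finite, and regard $\pm\xi_i$ as a variable of type $\zeta$ otherwise. Regard $T$ as a variable of type $v$. For each medium $f$ adjoin a variable $c_f$ of type $v$, with value $f(\bar x)$.

The resulting ring $\cA_0$ has fewer than $N$ variables of type $\zeta$. Inserting the Dulac expansions, each $f\in\cA$ acquires an expansion $\sum_\lambda f_\lambda e^{-\lambda T}$ with $f_\lambda\in\cA_0$. It is unique, as one sees by letting $T\to\infty$ with the other variables fixed. Let $\bar y$ be the tame point given by Proposition \ref{prop:tame} for $\cA_0$ and $T$. We also view $\bar y$ in the original coordinates, and we replace $\ep$ by the equivalent number $e^{-T(\bar y)}$.

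In case (b), put $\cA_0=\cA$ and $c_f=f$. The expansion of $f$ has the single term $f_0=f$.

In both cases we fix $c>0$ so small that $\bar t=\bar x-\bar y$ satisfies $|\bar t|\le\ep^{2c}$, and that each $f\in\Phi$ satisfies one of
\begin{equation}\label{eq:types}
|f|\le\ep^c,\qquad|f|\ge\ep^{-c},\qquad|f-c_f(\bar y)|\le\ep^c
\end{equation}
at $\bar x$, even with $2c$ in place of $c$. The third alternative is used for medium $f$.

\emph{Step 1: a formal identity.} Let $\Bbbk$ be the fraction field of $\cA_0(\bar y)$ and $\bar\Bbbk\subset{}^*\R$ its real closure. The nonzero elements of $\bar\Bbbk$ have size $\ep^{o(1)}$. Let $\mathbb F$ be the field of formal series $\sum a_\lambda\ep^\lambda$ over $\bar\Bbbk$, with finitely many real exponents below any bound. It is real closed, and complete for the valuation given by the order in $\ep$. Let $\cT$ be the Tate algebra of the power series over $\mathbb F$ in $t=(t_1,\dots,t_n)$ that converge when all $t_j$ have order at least $c$. The map
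\[
\cA\to\cT,\qquad f\mapsto\hat f=\sum_I\frac{t^I}{I!}\sum_\lambda(\pa^If)_\lambda(\bar y)\,\ep^\lambda,
\]
is a homomorphism commuting with partial derivatives. Substituting the actual values of $\ep$ and $\bar t$ defines a homomorphism from $\cT$ to the field of moderate numbers modulo flat ones. By \eqref{eq:bound} and Taylor's formula it sends $\hat f$ to $f(\bar x)$. So its kernel $\fP$ is prime, and $\hat f\in\fP$ if and only if $f\in\fp$.

The ring $\cT$ is Noetherian and Jacobson, and its maximal ideals have residue fields finite over $\mathbb F$ \cite{BGR}. So there is a maximal ideal $\mathfrak m\supset\fP$ with $\hat\Delta\notin\mathfrak m$, and the completion at $\mathfrak m$ is a ring of formal power series in $n$ variables. There $\hat G=0$ defines a smooth formal subvariety. For $h\in\fp$, all derivatives of $\hat h$ along it vanish at $\mathfrak m$, by \eqref{eq:stable}. Hence $\hat h\in(\hat G)$ in the completion, and so in $\cT_{\mathfrak m}$. By Noetherianity there is a single $s\in\cT\setminus\fP$ with
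\begin{equation}\label{eq:formal}
s\,\hat h\in(\hat G_1,\dots,\hat G_r)\qquad\text{for all }h\in\fp .
\end{equation}

\emph{Step 2: moving $t$.} Choose $C$ so that $s$ and the elements of $\Phi$ exceed $\ep^{C-1}$ in absolute value at $\bar t$. Let $K$ be very large compared with $C$ and with the orders of $s$, $\hat G$, the $\hat f$ for $f\in\Phi$, and their first two derivatives. Truncate $s$, $\hat G$ and the $\hat f$ at order $K+2$. For the resulting polynomials in $t$, consider the inequalities
\begin{equation}\label{eq:ineq}
|t|\le\ep^c,\qquad|\hat G|\le\ep^K,\qquad|s|\ge\ep^C,\qquad|\hat f|\ge\ep^C\quad(f\in\Phi),
\end{equation}
together with the inequality from \eqref{eq:types} that applies to each $f$.

They define a semialgebraic subset of ${}^*\R^n$ containing $\bar t$. It is defined over the real closure $Q$ of $\bar\Bbbk(\ep^\lambda:\lambda\in\R)$. Each of its semialgebraically connected components contains a point over $Q$, so a path in the set joins $\bar t$ to such a point. The ordered field $Q$ embeds in $\mathbb F$. Truncating the series of the endpoint, we prolong the path to a finite sum
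\[
t_0=\sum_ja_j\ep^{\lambda_j},\qquad a_j\in\bar\Bbbk^n,\quad\lambda_j\ge c .
\]
Along this path, the actual functions $G$ and $f\in\Phi$ satisfy \eqref{eq:types} and \eqref{eq:ineq} at $\bar y+t$, up to factors $\ep^{o(1)}$. As $K$ is large, Newton's method corrects each $\bar y+t$ by at most $\ep^{K/2}$ to a point of $V$, uniquely and continuously. This gives a path in $V$ starting at $\bar x$.

\emph{Step 3: moving $y$.} Let $\theta$ generate over $\Bbbk$ the components of the $a_j$. Choose $b\in\cA_0\setminus\fz(\bar y)$ so that $\cB=\cA_0(\bar y)[1/b(\bar y),\theta]$ has the following properties. It contains the components of the $a_j$. The minimal polynomial of $\theta$ has coefficients in $\cA_0(\bar y)[1/b(\bar y)]$. Its discriminant, and the leading coefficients of the series $\hat f(t_0)$ for $f\in\Phi$, are units of $\cB$.

Let $b_1=(2+|y|^2)\prod e^{\zeta}\in\cA_0$, where the product runs over the variables of type $\zeta$ of $\cA_0$. Apply the tameness of $\bar y$ to the list consisting of $1$, $b$, $b_1$, the $c_f$ and, in case (a), also $T$ and the quotients $c_f^{\pm1}/T$. We obtain a path of points $y$, a good field $(\cH,T_0)$ and a curve $\Gamma_0$. The ideal $\fz(\bar y)$ vanishes along the path, and $\theta$ continues along it as a simple real root. So the elements of $\cB$ become continuous functions on the path. Each is bounded by a power of $B=b_1(1+|b|^{-1})$. At the end of the path we get a homomorphism $\cB\to\cH$, since $\cH$ is real closed.

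We let $\ep$ vary along the path so that
\begin{equation}\label{eq:allowed}
\log B(y)\ll\log(1/\ep)\ll S(y),
\end{equation}
where $S$ runs over those $|c_f|^{\pm1}$ for which the second relation holds at the start. In case (a) we keep $\ep=e^{-T(y)}$, and \eqref{eq:allowed} follows from resemblance. In case (b), the allowed values of $\log(1/\ep)$ form a convex set for each $y$. By resemblance and internal compactness of the path, this set contains $\omega\log B(y)$ for a fixed, sufficiently small infinite $\omega$. So we can choose $\ep$ continuously, with any allowed values at the two ends.

By \eqref{eq:allowed}, the units of $\cB$ have size $\ep^{o(1)}$ along the path, and its other elements are no larger. For $f\in\cA$, the series $\hat f(t_0)$ has coefficients in $\cB$. Evaluated at $(y,\ep)$, it is the asymptotic expansion of $f(y+t_0)$. Hence $G$ and the $f\in\Phi$ still satisfy \eqref{eq:types} and \eqref{eq:ineq} at $y+t_0$, up to factors $\ep^{o(1)}$ and with $c_f(y)$ in place of $c_f(\bar y)$. Newton's correction prolongs our path in $V$.

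The relations \eqref{eq:rel} are preserved along the whole path. Let $S=|f'|^{\pm1}$ with $f'\in\Phi$. If $f'$ is not medium, then $S\ge\ep^{-c/2}$, while $\log|f|=O(\log(1/\ep))$. If $f$ and $f'$ are medium, the relation is inherited from $c_f$ and $c_{f'}$. If only $f'$ is medium, it follows from \eqref{eq:allowed}.

\emph{Step 4: the curve.} In case (a), the germ $T=T\circ\Gamma_0$ satisfies $T/T_0\to\infty$, by (T2) for $\bar y$. In case (b), let $S_0$ be the smallest of the germs $|c_f|^{\pm1}\circ\Gamma_0$ with $|c_f(\bar y)|^{\pm1}\gg Z(\bar y)$. Put $T=\sqrt{T_0S_0}$, or $T=T_0^2$ if there is no such germ. Again $T/T_0\to\infty$, and $\ep=e^{-T}$ is an allowed value at the end of the path. Let $(\cH',T)$ be the good field of Lemma \ref{lem:extend}.

Along $\Gamma_0$, the variables $\zeta_i$ of $\cA$ tend to infinity and are $O(T)$. By Lemma \ref{lem:change}(1) they lie in any prescribed admissible domain when $T$ lies in a suitable one, and there $z\to z_0$. In case (a), Lemma \ref{lem:change}(2) applies to $e^{\xi_i}$ and controls the remainders of the Dulac expansions. So $f\circ\Gamma_0\in\cH'$ for all $f\in\cA$, with expansion $\sum(f_\lambda\circ\Gamma_0)e^{-\lambda T}$. By \eqref{eq:bound} and Taylor's formula, $f(\Gamma_0+t)\in\cH'$ whenever the components of $t$ are elements of $\cH'$ of positive order. Its expansion is obtained by substitution.

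Now iterate $t\mapsto t-J^{-1}G(\Gamma_0+t)$, starting from $t_0$. Here $J$ is the matrix with determinant $\Delta$ at $\Gamma_0+t_0$, and only the corresponding $r$ coordinates move. The iterates lie in $(\cH')^n$. They converge in a fixed admissible domain, with error $O(e^{-j\re T})$ after $j$ steps. So their limit $t$ lies in $(\cH')^n$, and $\Gamma=\Gamma_0+t$ is a curve in $V$ on which our path ends. Condition (T2) holds: if $S$ is not medium then $S\circ\Gamma\ge e^{cT/2}$, and otherwise we use \eqref{eq:allowed} in case (a) and the choice of $T$ in case (b).

\emph{Step 5: vanishing of $\fp$.} The same iteration, performed formally, converges to some $\hat t\in\mathbb F^n$ with $\hat G(\hat t)=0$. Its coefficients lie in $\cB$, because the leading coefficient of $\hat\Delta(t_0)$ is a unit. For $h\in\cA$, the expansion of $h\circ\Gamma$ is the image of $\hat h(\hat t)$ under $\cB\to\cH$. By \eqref{eq:ineq} and the choice of $K$, we have $s(\hat t)\ne0$. So \eqref{eq:formal} gives $\hat h(\hat t)=0$ for $h\in\fp$, and $h\circ\Gamma=0$ by Lemma \ref{lem:extend}.

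By \eqref{eq:stable}, the same holds for every iterated derivative of $h$ along $V$. These derivatives are analytic on a common ray of $\Gamma$, so they all vanish on that ray. Hence $h$ vanishes on the connected component of $V$, within the domain of $h$, that contains the ray. By transfer, our path lies in the nonstandard extension of this component. So $h$ vanishes along it.
\end{proof}

\subsection{Conclusion}
We use the following theorem of Lion \cite{Li}, which builds on Wilkie's theorem of the complement. Let $\mathcal F_n$, $n\ge1$, be algebras of analytic functions on $\R^n$ containing the affine functions. Assume that they are closed under partial derivatives, composition with affine maps, and reciprocals of functions without zeros. Assume also that every system of $n$ equations in $\mathcal F_n$ has finitely many nondegenerate solutions. Then all these functions are definable in one o-minimal structure.

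For $\mathsf D$, $a$ and $Q$ as in Theorem \ref{thm:omin}, consider the function $\mathsf D(a+x_0^2,\pi(x_1,\dots,x_l))$ on $\R^{l+1}$. Here $\pi$ is a rational map of $\R^l$ onto $Q$, built from $x_j/(1+x_j^2)$. Let $(\mathcal F_n)$ be generated by these functions. Given a system, clear denominators and introduce new unknowns for the arguments of the Dulac functions. This yields a square system which is polynomial in the unknowns and in Dulac functions of them, and it preserves nondegeneracy.

If there were infinitely many nondegenerate solutions, there would be one, $x^*$, which is not real. Regard the arguments of Dulac functions as variables of type $\zeta$ or $z$, according as they are infinite or finite at $x^*$. Regard the other unknowns as variables of type $v$. Apply Proposition \ref{prop:tame}(1) to a list containing the Jacobian determinant. Both the path and the real curve $\Gamma$ then consist of nondegenerate solutions, so they are constant. Hence $x^*$ is real, a contradiction. This proves Theorem \ref{thm:omin}.\qed

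\section{Proof of Proposition \ref{prop:passage}}\label{app:passage}

Let $\Phi_t$ be the flow of $X$. We recall the standard theory of normally hyperbolic equilibria. The local stable manifolds of the points of $\cZ$ depend analytically on the point, and they fill an invariant analytic manifold $W^s$. For $y$ in a small complex neighborhood in $W^s$ of a point of $\cZ$, we have $|\Phi_t(y)-a(y)|\le Ce^{-ct}$ for $t\ge0$, with $a(y)\in\cZ$ holomorphic in $y$. The manifold $W^u$ is defined in the same way for $-X$. If $U$ is small, a trajectory segment of duration $\zeta$ in $U$ is, at time $t$, within $Ce^{-c(\zeta-t)}$ of $W^s$ and within $Ce^{-ct}$ of $W^u$.

We claim that in a chart, for large $L$,
\begin{equation}\label{eq:Psi}
\Psi(\sigma,y,\xi)=\Phi_\sigma(y+e^{-L\sigma}\xi),\qquad y\in W^s,\quad|\xi|<2,
\end{equation}
is a Dulac function of $\sigma$ and $(y,\xi)$.

The claim implies the proposition. Cut a long segment in $U$ into $2J$ pieces of duration $\sigma=\zeta/2J$. If $J$ is large, independently of the segment, the first $J$ pieces start within $e^{-L\sigma}$ of $W^s$ and the last $J$ pieces end within $e^{-L\sigma}$ of $W^u$. So each piece is described by \eqref{eq:Psi}, for $X$ or $-X$, in one of finitely many charts. The pairs of points joined by $2J$ such steps form a definable set. Segments of bounded duration are described by restricted analytic functions.

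\emph{Holomorphic extension.} Let $A$ be the linearization of $X$ at $a=a(y)$. Its eigenvalues are the same real numbers for complex $y$. Hence its spectral projections are holomorphic in $y$, and $\|e^{isA}\|\le C(1+|s|)^C$ for real $s$. Let $\sigma$ satisfy $\re\sigma>C+|\im\sigma|^{1/2}$. For a suitable $L_0$ and $|\xi'|\le e^{-L_0\re\sigma}$, Gronwall's inequality gives $|\Phi_{\re\sigma}(y+\xi')-a|\le Ce^{-c\re\sigma}$.

We continue in imaginary time. There $Y=\Phi-a$ solves $\dot Y=i(AY+O(|Y|^2))$, and powers of $|\sigma|$ are negligible compared with $e^{c\re\sigma}$. By variation of constants, the solution exists up to time $\sigma$ and remains $O(e^{-c\re\sigma/2})$. So $\Phi_\sigma(y+\xi')$ is holomorphic and bounded in this region. For $L>L_0$, Cauchy's estimates in $\xi'$ reduce the claim to showing that each Taylor coefficient $Y_I=\pa^I_{\xi'}\Phi_\sigma(y+\xi')|_{\xi'=0}$ is a Dulac function. They also give $Y_I=O(e^{L_0|I|\re\sigma})$.

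\emph{Expansions.} Call a finite sum $\sum P_\lambda(\sigma,y)e^{-\lambda\sigma}$ a Dulac polynomial. Suppose that $\dot Y=AY+f$, where $f$ is a Dulac polynomial up to $O(e^{-K\re\sigma})$. Then $Y$ is a Dulac polynomial up to $O(e^{-(K-\ep)\re\sigma})$, for every $\ep>0$. To see this, apply variation of constants in each generalized eigenspace. For an eigenvalue $\lambda$, integrate the remainder from $+\infty$ if $K+\lambda>0$, and from a fixed base point otherwise.

The function $Y=Y_0-a$ is $O(e^{-c\re\sigma/2})$ and solves $\dot Y=AY+f$, where $f$ is analytic in $Y$ and vanishes to second order. If $Y$ has an expansion to order $K$, then $f$ has one to order $K+c/2$. Iterating, $Y_0$ has an expansion to every order.

For $I\ne0$ we have $\dot Y_I=AY_I+(DX(Y_0)-A)Y_I+f_I$, where $DX$ is the Jacobian matrix of $X$. Here $f_I$ is a polynomial in the lower coefficients, whose own coefficients are analytic in $Y_0$. The matrix $DX(Y_0)-A$ is a Dulac function of positive order. The same iteration, and induction on $|I|$, prove the claim.\qed

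\section{A non-converging flow for a smooth metric}\label{app:example}

There is a smooth function $U$ on $\R^2$ with a gradient trajectory in the disc $\{|y|<2\}$ whose $\omega$-limit set is the unit circle \cite[Chapter 1]{PdM}. On $\{|y|\le2\}\times\Sph^1$ consider the metric
\[
a(y)^{-2}|dy|^2+e^{2y_1}d\theta^2,
\]
and extend it smoothly to the three-dimensional torus. The circle $\{y\}\times\Sph^1$ has length $2\pi e^{y_1}$ and $|k|=a(y)$. Its energy is $2\pi e^{y_1}(1+a(y)^p/p)$. For a large constant $C_0$ we can choose a smooth $a>0$ such that this energy equals $C_0+U(y)$.

The gradient of $\sE$ at such a circle is normal and invariant under rotations in $\theta$. Hence the circles $\{y(t)\}\times\Sph^1$ solve \eqref{eq:flow} when
\[
\dot y=-\frac{a(y)^2}{2\pi e^{y_1}}\,\grad U(y),
\]
where $\grad U$ is the Euclidean gradient. This is a time change of the gradient flow of $U$, by a factor bounded above and below. We obtain a smooth solution in a compact manifold, with nowhere vanishing curvature, which accumulates at a whole circle of distinct critical points.

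\end{document}
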